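\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Interfering collision halos in the time-of-flight expansion of lattice bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the number of two-body collisions that follow the release of bosons from a cubic optical lattice, for all diffraction orders and any condensate fraction. For a large cloud, and to leading order in the scattering length, this number is the classical count plus a positive sum over the rectangles of the reciprocal lattice, whose two diagonals feed a single halo coherently. For spherical clouds we obtain one formula for superfluid, thermal and Mott states, together with sharp bounds. The upper bound previously proposed on classical grounds turns out to be the exact value for a gas with no condensate. A Thomas-Fermi condensate exceeds it by at least $65\%$ at a lattice amplitude of $12$ recoil energies, and the excess grows as the fourth root of the amplitude in deep lattices. Finally, we show within Bogoliubov theory that the corrections for a pure condensate are at most of the order of the mean-field phase accumulated while the diffraction orders separate, however large the cloud.
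\end{abstract}

\maketitle

A time-of-flight (TOF) image is read as a momentum distribution on the premise that the atoms fly freely once the trap is off. For lattice gases, this premise underlies measurements of phase coherence \cite{greiner2002} and of single-atom momentum distributions and correlations \cite{cayla2018,carcy2019}. Each collision during the flight replaces two of the momenta to be measured by two others. One therefore needs to know how many collisions occur, and how their number depends on the state being probed.

The interaction energy released by a single lattice site has little effect on the interference pattern \cite{gerbier2008,kupferschmidt2010}. Collisions between atoms from different sites produce spherical halos, as when two condensates cross \cite{chikkatur2000,band2000,zin2005,zin2006}. Such halos were seen with one- and two-dimensional lattices \cite{greiner2001}, and Tenart {\it et al.} counted them for a three-dimensional (3D) lattice \cite{tenart2020}. These authors described the six halos between the central and first-order diffraction peaks with a classical model, in which each pair of diffraction orders collides independently. They also proposed an upper bound on the total number of collisions, reached when every atom has its own momentum, and argued that thermal and Mott states collide less than the superfluid.

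The independent-pair rule was later derived from quantum perturbation theory for all orders of a pure condensate in a one-dimensional lattice \cite{chatelain2020}. Secondary collisions have also been added to the classical model of two crossing clouds \cite{chen2024}. In all these cases, each halo is fed by a single pair of orders. To our knowledge, there is no quantum calculation of the total number of collisions for a 3D lattice, with or without a condensate.

In this work, we carry out this calculation to leading order in the scattering length. We find that the independent-pair rule fails in a cubic lattice, where several pairs of orders scatter into the same halo and their amplitudes add. The result is Eq.~(\ref{eq:main}), which reduces to Eq.~(\ref{eq:sphere}) for spherical clouds. It contains the model of Ref.~\cite{tenart2020}, shows that the upper bound proposed there is violated by an arbitrarily large factor, and supplies a sharp replacement. For a pure condensate, we then bound the combined effect of mean-field dynamics, four-wave mixing and bosonic stimulation.

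We consider bosons of mass $m$ and scattering length $a_s$, with cross-section $\sigma=8\pi a_s^2$, in the lowest band of a separable sinusoidal lattice. The lattice has spacing $a$ and amplitude $sE_R$, where $E_R=\hbar^2k_a^2/8m$ and $k_a=2\pi/a$. The reciprocal vectors are $\vec G_j=k_a\vec j$ with $\vec j\in\mathbb Z^3$. From the Wannier function $w$ we define
\[
c(\vec p)=a^{-3/2}\int d^3r\,w(\vec r)\,e^{-i\vec p\cdot\vec r}.
\]
The diffraction order $j$ has amplitude $c_j=c(\vec G_j)>0$ \cite{NoteTable} and weight $\alpha_j=c_j^2$, with $\sum_j\alpha_j=1$.

We compare clouds of a given shape and filling, and of increasing size $L$. The operator $\hat b_i$ of the site $\vec R_i$ has mean value $[a^3n_c(\vec R_i)]^{1/2}$, where $n_c$ is the condensate density, which may vanish. Each normally ordered cumulant of $\nu=2,3,4$ site operators is taken to have the local-density form
\begin{equation}
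\int\prod_{l<\nu}d^3q_l\;\chi\Big(\vec q;\frac{\vec R_1}{L},\dots,\frac{\vec R_\nu}{L}\Big)\,
e^{i\sum_{l<\nu}\vec q_l\cdot(\vec R_l-\vec R_\nu)},
\label{eq:state}
\end{equation}
with integrals over the Brillouin zone. We assume that $\sqrt{n_c}$ and $\chi$ are Schwartz functions of the reduced positions, and that each Schwartz seminorm of $\chi$ is integrable in the quasi-momenta. Profiles with edges are treated as limits of smooth ones. This class contains pure condensates and Gutzwiller states with Mott shells. It also allows any summable correlations, as well as the $1/q^2$ spectra of a 3D superfluid. It is our model of the trapped gas, and we do not derive it from the Bose-Hubbard Hamiltonian.

We first express the number of collisions for an arbitrary state. Let $\hat\Psi(\vec k)$ annihilate a plane wave. Two atoms with wave vectors $\vec K/2\pm\vec k$ have relative energy $\hbar^2k^2/m$. Integrating the contact interaction $g=4\pi\hbar^2a_s/m$ over $t>0$ gives the first-order amplitude for scattering into this pair of modes,
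\begin{equation}
-\frac{a_s}{2\pi^2}\int d^3k'\,
\frac{\hat\Psi(\frac{\vec K}{2}+\vec k')\hat\Psi(\frac{\vec K}{2}-\vec k')}{k'^2-k^2-i0}
=-\frac{ia_s}{2\pi k}\,\hat T.
\label{eq:amp}
\end{equation}
The right-hand side follows from a partial-fraction decomposition, with
\begin{align}
\hat T(\vec K,k)&=\frac{1}{2\pi i}\int_{-\infty}^{\infty}\frac{\hat S(\vec K,k')\,dk'}{k'-k-i0},\label{eq:T}\\
\hat S(\vec K,k)&=k^2\int d\Omega\;\hat\Psi(\tfrac{\vec K}{2}+k\vec\Omega)\,\hat\Psi(\tfrac{\vec K}{2}-k\vec\Omega).\nonumber
\end{align}
Equation~(\ref{eq:T}) is the orthogonal projection of the even function $\hat S(k)$ onto its Fourier components $e^{ikz}$ with $z>0$. Summing the scattering probabilities of all pairs, we obtain
\begin{equation}
N_{\rm coll}=\frac{a_s^2}{2\pi}\int d^3K\int_\epsilon^\infty dk\;\langle\hat T^\dagger\hat T\rangle .
\label{eq:def}
\end{equation}
The cutoff $\epsilon$ removes collisions within one diffraction peak, for which $k\sim1/L$. We let $L\to\infty$ and then $\epsilon\to0$, and we keep the leading term, of order $L^4$. As in Ref.~\cite{tenart2020}, $N_{\rm coll}$ counts spontaneous collisions, with no Bose factor for the final modes.

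To evaluate Eq.~(\ref{eq:def}), we need two properties of the functions $S_{12}$ and $T_{12}$ obtained by replacing the two operators with wave packets $e^{i\vec p_l\cdot\vec r}h_l(\vec r/L)$, $l=1,2$. We write $\tilde h$ for the unitary Fourier transform and set
\[
\|h\|^2=\int d^3\eta\,(1+\eta^2)^2|\tilde h|^2 .
\]
We also set $\vec P=\vec p_1+\vec p_2$ and $\vec p_1-\vec p_2=2p\,\vec e$, with $|\vec e|=1$.

The first property is a bound that is uniform in the momenta,
\begin{equation}
\int d^3K\,dk\,|T_{12}|^2\le8\pi L^4\,\|h_1\|^2\|h_2\|^2 .
\label{eq:bound}
\end{equation}
To prove it, we apply the Cauchy-Schwarz inequality on the sphere $|\vec k'|=k$ with the weight $\rho=1+L^2|\vec k'-p\,\vec e\,|^2$. The part of any sphere inside a ball of radius $r$ has area at most $4\pi r^2$, so the surface integral of $\rho^{-2}$ is at most $4\pi/L^2$. In terms of the arguments $\vec\eta_{1,2}$ of $\tilde h_{1,2}$, we have $\rho\le(1+\eta_1^2)(1+\eta_2^2)$. Hence the integral of $|S_{12}|^2$ over $\vec K$ and $k>0$ is at most $4\pi L^4\|h_1\|^2\|h_2\|^2$. Including $k<0$ doubles this value, and the projection cannot increase it.

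The second property is the limit of $T_{12}$. Suppose that $p>0$, and write $\vec K=\vec P+\vec\xi/L$ and $k=p+\kappa/L$. If $\tilde h_{1,2}$ are smooth and compactly supported, only a cap of size $1/L$ on the sphere contributes. The cap flattens as $L\to\infty$, and
\[
\frac{S_{12}}{L^4}\to\int_{\vec\eta\cdot\vec e=\kappa}d^2\eta\;\tilde h_1(\tfrac{\vec\xi}{2}+\vec\eta)\,\tilde h_2(\tfrac{\vec\xi}{2}-\vec\eta)
\]
uniformly, on a bounded support. The limit equals $(2\pi)^{-1}\int d^3x\,dz\,e^{-i\vec\xi\cdot\vec x+i\kappa z}W_{12}$, where
\[
W_{12}(\vec x,z)=h_1(\vec x-z\vec e/2)\,h_2(\vec x+z\vec e/2).
\]
The projection (\ref{eq:T}) commutes with this rescaling. It retains $z>0$, that is, the atoms that approach each other. The mirror image of $S_{12}$ at $k=-p$ recedes to $\kappa=-\infty$ and does not contribute on $k>0$.

By Eq.~(\ref{eq:bound}), this mean-square convergence extends to all envelopes of finite norm. For two pairs of packets with the same $\vec P$ and the same $p>\epsilon$, Plancherel's identity gives
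\begin{equation}
\int_{k>\epsilon}\frac{d^3K\,dk}{L^4}\,T_{12}^*T_{34}\to4\pi^2\!\int\! d^3x\!\int_0^\infty\! dz\,W_{12}^*W_{34}.
\label{eq:limit}
\end{equation}
If the two pairs differ in $\vec P$ or in $p$, their amplitudes concentrate at different points and the limit is zero. It is also zero for $p<\epsilon$. In particular, for $p=0$, $T_{12}$ is an exact rescaling of a fixed function centered on $k=0$. The essential feature of Eq.~(\ref{eq:limit}) is that the two pairs need not have the same direction $\vec e$.

We now decompose the lattice state into such packets. Expanding $\chi$ in Hermite functions writes it as a rapidly convergent sum of products of one-site envelopes $h$. For each envelope, Poisson's formula gives
\[
a^{3/2}\sum_iw(\vec r-\vec R_i)e^{i\vec q\cdot\vec R_i}h(\vec R_i/L)
=\sum_{\vec p}e^{i\vec p\cdot\vec r}h_{\vec p}(\vec r/L),
\]
where $\vec p$ runs over the vectors $\vec q+\vec G_j$ and
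\[
h_{\vec p}(\vec x)=a^{-3/2}\int d^3r'\,w(\vec r\,')e^{-i\vec p\cdot\vec r\,'}h(\vec x-\vec r\,'/L).
\]
As $L\to\infty$, $h_{\vec p}$ tends to $c(\vec p)h$ in norm. Since $w$ is smooth and decays exponentially, four integrations by parts bound $\|h_{\vec p}\|$ by $(1+|\vec p|a)^{-4}$ times a Schwartz seminorm of $h$, uniformly for $L\ge a$. Together with Eq.~(\ref{eq:bound}), this allows us to take the limit inside all sums and quasi-momentum integrals, by dominated convergence.

The average $\langle\hat b_1^\dagger\hat b_2^\dagger\hat b_3\hat b_4\rangle$ is a sum of products of cumulants over the 15 partitions of $\{1,2,3,4\}$. Each block conserves quasi-momentum, and a block of one element is a condensate factor. Equation~(\ref{eq:limit}) requires $\vec p_1+\vec p_2=\vec p_3+\vec p_4$ and equal values of $p$. Given the first condition, the second reads
\begin{equation}
\vec u\cdot\vec v=0,\qquad \vec u=\vec p_1-\vec p_3,\quad\vec v=\vec p_1-\vec p_4 .
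\label{eq:res}
\end{equation}
This is a polynomial equation in the free quasi-momenta. Its solutions have zero measure unless it holds identically, which leaves four cases.

{\it (i)} Five partitions contain a block of three or four elements. In these, $\vec u$ and $\vec v$ vary independently, so they do not contribute.

{\it (ii)} Three partitions contain $\{1,2\}$ or $\{3,4\}$. Here $\vec u\cdot\vec v$ contains $\pm q^2$, where $\vec q$ is the quasi-momentum of that block. They do not contribute either.

{\it (iii)} Three partitions contain $\{1,3\}$ or $\{2,4\}$. Then $\vec u$ is a reciprocal vector while $\vec v$ varies freely, so only $\vec u=0$ survives. The three partitions containing $\{1,4\}$ or $\{2,3\}$ likewise require $\vec v=0$. These six terms are diagonal in momentum. They involve only $n_c$ and the local distribution of non-condensed atoms,
\[
f(\vec r,\vec p)=a^{-3}|c(\vec p)|^2\chi_2(\vec p;\vec r/L,\vec r/L),
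\]
where $\chi_2$ is the periodic spectrum of the cumulant of $\hat b^\dagger\hat b$.

{\it (iv)} The last partition consists of four condensate factors. It has no integral, so every solution of Eq.~(\ref{eq:res}) in the reciprocal lattice contributes.

The terms of case {\it (iv)} populate the halos. A halo $H$ is a sphere of center $\vec P/2$ and radius $p$, and it is fed by every unordered pair $\{j,j'\}$ of orders that forms one of its diameters. Each such pair appears twice in $\hat T$. Equations~(\ref{eq:def}) and (\ref{eq:limit}) therefore give
\begin{equation}
N_H=\sigma\int d^3r\int_0^\infty dz\,\Big(\sum_{\{j,j'\}\in H}c_jc_{j'}W_{\vec e}\Big)^2,
\label{eq:halo}
\end{equation}
where $\vec e$ is the direction of $\vec j-\vec j'$ and
\[
W_{\vec e}(\vec r,z)=[n_c(\vec r-z\vec e/2)\,n_c(\vec r+z\vec e/2)]^{1/2}.
\]
The classical model keeps the squares in Eq.~(\ref{eq:halo}) and omits the cross terms. Two diameters of a sphere are the diagonals of a rectangle, the geometry known from phase matching in four-wave mixing \cite{deng1999,trippenbach2000}.

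Adding cases {\it (iii)} and {\it (iv)}, we arrive at our main result,
\begin{equation}
N_{\rm coll}=N_{\rm cl}+2\sigma\sum_{\square}c_\square\int d^3r\int_0^\infty dz\,W_{\vec e}W_{\vec e\,'}.
\label{eq:main}
\end{equation}
The sum runs over all rectangles of the reciprocal lattice, $\vec e$ and $\vec e\,'$ are the directions of the diagonals, and $c_\square$ is the product of the $c_j$ at the four corners. The first term is the classical count,
\begin{multline}
N_{\rm cl}=\frac{\sigma}{2}\int_{\vec p\ne\vec p\,'}d^3p\,d^3p'\int d^3r\int_0^\infty dz\\
\times F(\vec r-z\vec e/2,\vec p)\,F(\vec r+z\vec e/2,\vec p\,'),
\label{eq:cl}
\end{multline}
with $F=f+n_c\sum_j\alpha_j\delta(\vec p-\vec G_j)$ and $\vec e$ along $\vec p-\vec p\,'$. Every rectangle adds a non-negative term, so the classical count is a lower bound. Pair correlations and on-site number squeezing have dropped out of the leading order.

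The result simplifies when $F$ depends on position only through $|\vec r|$. The spatial integral in Eq.~(\ref{eq:cl}) is then independent of $\vec e$. We may average it over directions before integrating over momenta, which produces the functional
\[
N_*[n]=\frac{\sigma}{8\pi}\int d^3r\,d^3r'\,\frac{n(\vec r)\,n(\vec r\,')}{|\vec r-\vec r\,'|^2}.
\]
Removing the pairs that belong to one peak gives $N_{\rm cl}=N_*[n]-A\,N_*[n_c]$, where $n$ is the total density and $A=\sum_j\alpha_j^2$. Hence
\begin{align}
N_{\rm coll}&=N_*[n]+(\mathcal F-1)\,N_*[n_c],\label{eq:sphere}\\
\mathcal F&=1-A+4\sum_\square\gamma_\square c_\square .\nonumber
\end{align}
Here $\gamma_\square=\int W_{\vec e}W_{\vec e\,'}/\int W_{\vec e}^2$ is at most $1$, by the Cauchy-Schwarz inequality. For a Gaussian condensate, $W_{\vec e}$ does not depend on $\vec e$. Then $\gamma_\square=1$, and $\mathcal F$ takes its largest value, $\mathcal F_G$. For a Thomas-Fermi condensate, $\gamma_\square\ge4/5$ \cite{NoteTF}.

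The upper bound of Ref.~\cite{tenart2020} is the classical count with $A\to0$, namely $N_*[n]$. Equation~(\ref{eq:sphere}) shows that every state without a condensate attains this value, whatever its temperature or short-range coherence. Since $0\le n_c\le n$, the correct bounds are
\begin{equation}
\min(1,\mathcal F)\le\frac{N_{\rm coll}}{N_*[n]}\le\max(1,\mathcal F_G).
\label{eq:sharp}
\end{equation}
Both are sharp. The value $1$ is reached without a condensate, $\mathcal F$ by a pure condensate, and $\mathcal F_G$ by a pure Gaussian one.

To evaluate $\mathcal F_G$, we write $c_j$ as a product of three one-dimensional amplitudes $u_j$. We define
\[
d_{l,l'}=\sum_ju_ju_{j+l}u_{j+l'}u_{j+l+l'},\quad
\Theta(\tau)=\sum_{l,l'}d_{l,l'}e^{2\pi ill'\tau}.
\]
The integral $Q=\int_0^1\Theta^3d\tau$ selects the pairs of sides with $\vec l\cdot\vec l\,'=0$. The terms in which a side vanishes add up to $2-A$, and each rectangle occurs eight times. It follows that
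\begin{equation}
\mathcal F_G=(Q-A)/2 .
\label{eq:FG}
\end{equation}
By Parseval's identity, $Q$ is also the space-time average of the fourth power of the modulus of the freely evolving Bloch wave. This link between rectangles and $L^4$ norms is familiar from the Schr\"odinger equation on a torus \cite{bourgain1993,herr2023}. Physically, the density passes through Talbot revivals \cite{deng1999talbot} while the orders overlap, and these revivals raise the collision rate.

\begin{table}
\caption{Number of collisions of a pure spherical condensate, in units of the previously proposed upper bound $N_*$ (last four rows). The first five rows are the inputs described in Note~\cite{NoteTable}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$s$ & 4 & 6 & 8 & 12 & 16\\ \hline
$u_1/u_0$ & 0.228 & 0.312 & 0.378 & 0.472 & 0.535\\
$u_2/u_0$ & 0.014 & 0.028 & 0.043 & 0.076 & 0.108\\
$\Gamma_0$ & 1.175 & 1.288 & 1.375 & 1.483 & 1.543\\
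$\Gamma_1$ & 0.087 & 0.144 & 0.187 & 0.242 & 0.273\\
$\Gamma_2$ & 0.005 & 0.015 & 0.030 & 0.065 & 0.099\\ \hline
Six first halos & 0.34 & 0.40 & 0.37 & 0.28 & 0.21\\
Classical total & 0.44 & 0.64 & 0.76 & 0.86 & 0.90\\
Thomas-Fermi, at least & 0.53 & 0.90 & 1.21 & 1.65 & 1.94\\
Gaussian, $\mathcal F_G$ & 0.56 & 0.97 & 1.33 & 1.85 & 2.20
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares these results with the classical ones. For both profiles, $\mathcal F$ crosses $1$ between $s=6$ and $s=8$. When $\mathcal F<1$, destroying the condensate at fixed density increases the number of collisions. When $\mathcal F>1$, it decreases this number, but only down to $N_*$: the former upper bound has become a lower bound. The six first halos account for $12\alpha_0\alpha_1N_*$ collisions, where $\alpha_1$ is the weight of one first-order peak. Since $12\alpha_0\alpha_1\le6u_0^{10}(1-u_0^2)\le(5/6)^5$, a Mott insulator undergoes at least $2.48$ times the number that these halos would give for the same density profile.

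The interference can be tested halo by halo. Each of the six first halos has a single diameter, so Eq.~(\ref{eq:halo}) reproduces the model that was checked experimentally in Ref.~\cite{tenart2020}. The halo through $\vec j=(0,0,0)$ and $(1,1,0)$, whose two-dimensional analogue was seen in Ref.~\cite{greiner2001}, also passes through $(1,0,0)$ and $(0,1,0)$. Its two diameters have equal amplitudes, so its population is $1+\gamma_\square$ times the classical one. Relative to one first halo, it holds a fraction $2(1+\gamma_\square)\alpha_1/\alpha_0$. At $s=8$ this fraction lies between $0.51$ and $0.58$ for a Thomas-Fermi cloud, against $0.29$ classically, and it does not depend on the detection efficiency. In the same way, the halo of radius $k_a$ centered on the origin is enhanced by $1+2\gamma_\square$, and the halo through $(0,0,0)$ and $(1,1,1)$ by $1+3\gamma_\square$.

We next show that the enhancement is unbounded in deep lattices, with
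\begin{equation}
\mathcal F_G\sim\frac{\zeta(2)}{\zeta(3)}\sqrt{\frac{\pi}{2}}\;s^{1/4}\simeq1.715\,s^{1/4}\qquad(s\to\infty).
\label{eq:deep}
\end{equation}
A Thomas-Fermi condensate reaches at least $4/5$ of this value. For harmonic wells, $u_j\propto e^{-\pi yj^2}$ with $y=2/(\pi\sqrt s)$. Then $d_{l,l'}=\sqrt y\,e^{-\pi y(l^2+l'^2)}$, up to a relative error that is exponentially small in $1/y$, uniformly in $l$ and $l'$. Poisson summation over $l'$ gives
\[
\Theta(\tau)=\sum_{l,l''}e^{-\pi[yl^2+(l\tau-l'')^2/y]} .
\]
This is a Gaussian sum over a planar lattice whose cell has unit area, an object that is standard in the counting of values of quadratic forms \cite{marklof2003}. Let $\lambda$ be the length of its shortest nonzero vector. Summing along the rows parallel to that vector gives $\Theta=1/\lambda+O(1)$, and so $\Theta^3=\lambda^{-3}+O(\lambda^{-2})$.

The condition $\lambda<1$ holds on disjoint intervals around the reduced fractions $l''/l$ with $l<y^{-1/2}$, which are the fractional Talbot times. On such an interval, $\lambda^2=l^2[y+(\tau-l''/l)^2/y]$. Extending this expression to the whole line, we find $\int\lambda^{-3}d\tau=2/(l^3\sqrt y)$ and $\int\lambda^{-2}d\tau=\pi/l^2$. The second integral bounds both the error in $\Theta^3$ and the contribution added by the extension. There are $\varphi(l)$ fractions with denominator $l$, where $\varphi$ is Euler's function, and $\sum_l\varphi(l)/l^3=\zeta(2)/\zeta(3)$. Therefore
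\[
Q=\frac{2\zeta(2)}{\zeta(3)\sqrt y}+O(\ln s),
\]
which yields Eq.~(\ref{eq:deep}). The anharmonicity of the wells does not change the leading term \cite{NoteAnharm}.

So far we have worked to first order in the scattering amplitude, although $N_{\rm coll}$ is much larger than one. We now identify the small parameter for a pure condensate of peak density $n_0$, supported in $r<L$. It is the mean-field phase
\[
\phi=\frac{gn_0L}{\hbar v_a}=2n_0a_saL,\qquad v_a=\frac{\hbar k_a}{m}.
\]
We use the Bogoliubov description of condensate collisions \cite{zin2005,deuar2011}, which reads, with $\hbar=m=1$,
\begin{align*}
i\partial_t\psi&=(-\nabla^2/2+g|\psi|^2)\psi,\\
i\partial_t\hat\delta&=(-\nabla^2/2+2g|\psi|^2)\hat\delta+g\psi^2\hat\delta^\dagger ,
\end{align*}
with $\hat\delta$ initially in its vacuum. These equations include mean-field shifts, four-wave mixing and bosonic stimulation to all orders. Let $N_{\rm halo}$ be the number of $\hat\delta$ atoms whose wave vector lies farther than $\epsilon$ from every $\vec G_j$ at the time $t_{\rm sep}=2L/v_a$, when all orders have separated. We show that, for small enough $\phi$,
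\begin{equation}
|N_{\rm halo}-2N_{\rm coll}|\le[C\phi+o(1)]\,N_* .
\label{eq:bog}
\end{equation}
Here and below, $C$ and the threshold on $\phi$ depend only on $s$ and on the shape of the cloud. The term $o(1)$ refers to the same limit as before. Since $N_*\propto\phi^2(L/a)^2$, Eq.~(\ref{eq:bog}) applies to arbitrarily large numbers of collisions.

To prove it, we give a wave $\sum_je^{i\vec G_j\cdot\vec r}h_j(\vec r/L)$ the norm $\|\cdot\|_*=\inf\sum_j\|h_j\|$, where the infimum is over such representations. Free evolution $\mathcal U_t$ and complex conjugation preserve this norm. Up to constants independent of $L$, it bounds the maximum of the wave and is submultiplicative, because the same is true of $\|h\|$ in three dimensions. Initially $\|\psi\|_*\le C\sqrt{n_0}$, and $gn_0t_{\rm sep}=2\phi$. Picard iteration therefore converges for small $\phi$ and $t\le t_{\rm sep}$. It gives $\|\psi(t)\|_*\le C\sqrt{n_0}$ and
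\begin{equation}
\psi(t)=\mathcal U_t\Big[\psi(0)+\int_0^tY(t')\,dt'\Big],
\label{eq:duhamel}
\end{equation}
with $\int_0^{t_{\rm sep}}\|Y\|_*dt\le C\phi\sqrt{n_0}$.

In the interaction picture we write $\hat\delta(t)=U\hat\delta(0)+V\hat\delta^\dagger(0)$, so that
\[
i\dot U=DU+E\bar V,\qquad i\dot V=DV+E\bar U .
\]
Here $D=2g\,\mathcal U_t^\dagger|\psi|^2\mathcal U_t$ and $E=g\,\mathcal U_t^\dagger\psi^2\bar{\mathcal U}_t$, and the bar conjugates a kernel. Both have operator norm at most $Cgn_0$. Hence $U$ is bounded, and its total variation is $O(\phi)$. We have $N_{\rm halo}=\|\Pi V\|_2^2$, where $\Pi$ projects onto the counted wave vectors and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Let $M(t)=\int_0^tE\,dt'$, and let $M_0$ be the same integral for the freely evolving $\psi$. When $\psi^2$ is replaced by a product $\psi_1\psi_2$ of free waves, the kernel of $-i\int_0^\infty E\,dt$ is the amplitude (\ref{eq:amp}). By Eq.~(\ref{eq:bound}), its Hilbert-Schmidt norm is at most $Ca_sL^2\|\psi_1\|_*\|\psi_2\|_*$. Up to a phase, an integral from $t_1$ to infinity is the same amplitude for the evolved waves, so the bound holds on every time interval. Equation~(\ref{eq:duhamel}) expresses $\psi^2$ as a superposition of such products, switched on at different times. With $\mu=a_sn_0L^2\propto\sqrt{N_*}$, we obtain
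\[
\|M\|_2\le C\mu,\qquad\|M-M_0\|_2\le C\phi\mu .
\]
An integration by parts in the equation for $V$ gives
\[
iV(t)=M(t)\bar U(t)+\int_0^t\big(DV-M\dot{\bar U}\big)\,dt'.
\]
Gr\"onwall's inequality then yields $\|V\|_2\le C\mu$, and substituting back gives $\|V+iM_0\|_2\le C\phi\mu$.

It remains to evaluate $M_0(t_{\rm sep})$. It differs from $M_0(\infty)$ by the amplitude of the evolved packets. For distinct orders, these packets are disjoint and receding, so $W_{12}=0$ for $z>0$. Pairs within one order are removed by $\Pi$. Thus $\|\Pi M_0(t_{\rm sep})\|_2^2=2N_{\rm coll}+o(N_*)$, which completes the proof of Eq.~(\ref{eq:bog}).

Finally, we apply Eq.~(\ref{eq:sphere}) to metastable helium at unit filling, with $a_s/a=9.7\times10^{-3}$ as in Ref.~\cite{tenart2020}. A uniform Mott sphere of $N$ atoms has
\[
\frac{N_{\rm coll}}{N}=3\pi\Big(\frac{3N}{4\pi}\Big)^{1/3}\Big(\frac{a_s}{a}\Big)^2,
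\]
which is $1.4\%$ for $N=1.5\times10^4$. A pure Thomas-Fermi condensate with $L=20a$ and one atom per site at its center gives $1.2$ to $1.3\%$ at $s=8$. Its six first halos alone give $0.4\%$, well above the value $\sim10^{-4}$ quoted for unit filling in the preprint of Ref.~\cite{tenart2020}. Collisions are thus still rare at unit filling, but they affect two to three atoms in a hundred.

These figures are leading-order estimates. The condensate just considered has $\phi\simeq0.4$, and we have not computed the constant in Eq.~(\ref{eq:bog}). The large-filling data of Ref.~\cite{tenart2020} have $\phi>1$ and lie outside the controlled regime. Equation~(\ref{eq:bog}) does not cover non-condensed atoms, for which we count spontaneous collisions only. Coherent changes in the widths and weights of the diffraction peaks are not included in $N_{\rm coll}$.

In conclusion, we have obtained the leading-order number of TOF collisions of a large cloud of lattice bosons, for all halos and any condensate fraction. The classical model is exact at this order for gases without a condensate and for halos with a single diameter. For the other halos it misses a constructive interference, which roughly doubles the total number of collisions of a condensate at $s=12$ and dominates it in deep lattices. For spherical clouds, the total follows from the density and condensate profiles alone. The population of the face-diagonal halos relative to the first ones provides a direct experimental test.

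\begin{thebibliography}{99}
\bibitem{NoteTable} The normalized one-dimensional amplitudes form the ground state of the Mathieu recursion $(4j^2-\varepsilon)u_j=(s/4)(u_{j-1}+u_{j+1})$. They are positive by the Perron-Frobenius theorem. For $s=4,6,8,12,16$, one has $-\varepsilon=0.4551$, $0.9368$, $1.5140$, $2.8344$, $4.2805$, and the ratios $u_j/u_{j-1}$ follow as continued fractions. The first Fourier coefficients of $\Theta$ are $\Gamma_0=2-\sum_ju_j^4$, $\Gamma_1=2d_{1,1}$ and $\Gamma_2=4d_{1,2}$. Then $A=(2-\Gamma_0)^3$ and $Q\simeq\Gamma_0^3+6\Gamma_0(\Gamma_1^2+\Gamma_2^2)+6\Gamma_1^2\Gamma_2$. The omitted terms are positive and change $\mathcal F_G$ by less than $0.01$ in Table~\ref{tab}. The last four rows of the table are $12\alpha_0\alpha_1$, $1-A$, $(1-A+4\mathcal F_G)/5$ and $\mathcal F_G$.
\end{thebibliography}

\end{document}
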